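\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=22cm,width=16.5cm,hmarginratio={1:1}]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\pd}{\partial}

\begin{document}

\title[Generalized Kontsevich model and topological recursion]
{A short proof of topological recursion for the generalized Kontsevich model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Ji, Yang and Zhang proved that the connected correlators of the generalized Kontsevich model, with a polynomial or deformed potential $V$, are computed by topological recursion on the curve $x=V'(z)$, $y=z$.
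We give a direct proof that covers both kinds of potential at once.
It rests on one lemma: the product of a formal Gaussian integral and a dual one has no residue at a critical point of $x$.
Together with Wick's formula the lemma yields the loop equations, and Cauchy's formula turns these into the recursion.
No property of topological recursion other than its definition is used.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The matrix integral with which Kontsevich proved Witten's conjecture~\cite{Kon92} is one of the basic examples of the topological recursion of Eynard and Orantin~\cite{EO07}. Its spectral curve is the Airy curve.
Replacing the cubic potential by a polynomial $V$ gives the generalized Kontsevich model (GKM) of~\cite{KMMMZ,Kon92}, and Alexandrov~\cite{Ale21} extended the model to a family of non-polynomial deformations of $V$.
Guo, Ji, Yang and Zhang~\cite[Theorem~1]{GJYZ} showed that all these models are governed by the spectral curve $x=V'(z)$, $y=z$.

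In this paper we derive their theorem from the one-dimensional Gaussian integrals that define the model.
The further results of~\cite{GJYZ} on $r$-spin theory are not revisited.

\subsection{Main result}
Let $U$ be a non-constant polynomial with simple zeros, let $d\geq0$, and let $V$ be a potential with
\begin{equation}\label{eq:V}
V''(z)=\frac{U(z)}{\prod_{i=1}^d(1-\epsilon_iz)}.
\end{equation}
If $d=0$, then $V$ is a generic polynomial of degree at least $3$.
The partition function $Z_V(\mathbf T;\hbar)$ is then the expansion around $\Phi=\Lambda$ of the Hermitian matrix integral
\begin{equation}\label{eq:matrix}
\frac1{\mathcal C_V}\int[d\Phi]\,\exp\Big(-\frac1\hbar\Tr\big(V(\Phi)-\Phi V'(\Lambda)\big)\Big),
\end{equation}
written in the variables $T_k=\frac1k\Tr\Lambda^{-k}$. Here $\mathcal C_V$ is the Gaussian approximation of the integral.
If $d>0$, the $\epsilon_i$ are formal parameters, as in~\cite{Ale21,GJYZ}, and $Z_V$ is Alexandrov's deformed GKM.
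A definition covering both cases is recalled in \S\ref{sec:Z}. Put
\begin{equation}\label{eq:omegaV}
\omega^V_n(z_1,\dots,z_n)=\sum_{k_1,\dots,k_n\geq1}
\frac{\pd^n\log Z_V}{\pd T_{k_1}\cdots\pd T_{k_n}}\bigg|_{\mathbf T=0}\;
\prod_{i=1}^n\frac{d(z_i^{-k_i})}{k_i},
\end{equation}
and let $\omega^V_{g,n}$ be the coefficient of $\hbar^{2g-2+n}$ in $\omega_n^V$.

\begin{maintheorem}\label{thm:main}
Let $\omega_{g,n}$ be the differentials of topological recursion on the spectral curve
$$
\big(\mathbb P^1,\quad x(z)=V'(z),\quad y(z)=z\big).
$$
For $n\geq1$ and $2g-2+n>0$ we have
$$
\omega^V_{g,n}(z_1,\dots,z_n)=\omega_{g,n}(z_1,\dots,z_n)\qquad\text{near }z_1,\dots,z_n=\infty .
$$
If $d=0$, the equality also holds for $n=0$ and $g\geq2$, where both sides vanish.
\end{maintheorem}

This is Theorem~1 of~\cite{GJYZ}, without the admissibility bound $d\leq\deg U+1$ imposed there.
The zeros of $U$ are simple because the Eynard--Orantin recursion is defined under that assumption.

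The proof in~\cite{GJYZ} compares two tau-functions through a string equation and a uniqueness theorem.
Its main input is the reduced KP integrability of topological recursion~\cite{GJZ23}, which depends on the Witten--Kontsevich theorem and has to be adapted to the deformed case.
Two other routes lead to the polynomial case.
Belliard, Charbonnier, Eynard and Garcia-Failde~\cite{BCEG} analyse Tutte equations for the ribbon graphs of the model, following the treatment of matrix models with an external field in~\cite{EO07}.
Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin~\cite{ABDKS23} describe the tau-function of a curve with unramified $y$ by Gaussian integrals, using their $x$--$y$ swap theorem~\cite{ABDKS22}.
We need none of these results.
Apart from the classical reduction of~\eqref{eq:matrix} to a determinant, we use only the Cauchy determinant and the rules of formal Gaussian integration.

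Several ingredients of the argument are borrowed.
The operators $x$ and $Q$ below, and the idea that they produce Virasoro constraints, go back to Kac and Schwarz~\cite{KS91}.
The derivation of loop equations from determinantal formulas is due to Berg\`ere and Eynard~\cite{BE09}; see also~\cite{ACEH,BCGS}.
Those works rely on a linear differential system of finite rank.
We replace that system by the local Lemma~\ref{lem:res}, and this is why the deformed case needs no separate treatment.
Related formulas for the two-point function appear in~\cite{ABDKS23} and in work of Guo, Ji and Yang quoted in~\cite[\S2.2]{GJYZ}.
We write the loop equations in the form used in~\cite{BDKS}, and the passage from them to the recursion is the standard one~\cite{EO07,BEO15}.
Proofs of that passage and of Wick's formula are included.

\subsection{Outline of the paper}
In \S\ref{sec:gauss} we introduce the Gaussian integrals and prove the residue lemma.
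In \S\ref{sec:GKM} we recall the GKM and express its correlators through a rational two-point function.
In \S\ref{sec:TR} we deduce the loop equations and Theorem~\ref{thm:main}.

\section{Formal Gaussian integrals}\label{sec:gauss}

Throughout, $x=V'$ and the letter $a$ denotes a zero of $U$.
All functions are formal power series in $\hbar$ and $\epsilon=(\epsilon_1,\dots,\epsilon_d)$.
The words \emph{polynomial}, \emph{rational}, \emph{regular}, \emph{pole} and \emph{residue} refer to the coefficient of each monomial in these parameters.
In this sense $x$ is a polynomial for every $d$, and the finite poles of $1/x'$ are the points $a$.

\subsection{Kac--Schwarz operators}
Define an operator $A$ by
\begin{equation}\label{eq:A}
\begin{split}
(Af)(z)&=\sqrt{\frac{x'(z)}{2\pi\hbar}}\int f(\phi)\,
e^{-\frac1\hbar\left(V(\phi)-V(z)-(\phi-z)x(z)\right)}\,d\phi\\
&:=\Big\langle f(z+s)\exp\Big(-\frac1\hbar\sum_{j\geq3}V^{(j)}(z)\frac{s^j}{j!}\Big)\Big\rangle .
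\end{split}
\end{equation}
The bracket is evaluated by expanding in $s$, replacing $s^{2k}$ by $(2k-1)!!\,(\hbar/x'(z))^k$ and discarding odd powers.
Thus $A\equiv1$ modulo $\hbar$, and each coefficient of $A$ or $A^{-1}$ is a differential operator over $\C[z,U^{-1}]$.
Differentiation under the integral sign and integration by parts give, respectively, the operator identities
\begin{equation}\label{eq:KS}
Q\,A=A\,z,\qquad x\,A=A\,(x-\hbar\pd_z),\qquad\text{where}\quad
Q=z+\frac{\hbar}{x'}\pd_z-\frac{\hbar\,x''}{2x'^2}.
\end{equation}
A star denotes the substitution $\hbar\to-\hbar$, and a subscript names the variable on which an operator acts.

\subsection{The residue lemma}

\begin{lemma}\label{lem:res}
If $f(z,w)$ is a power series in $z-a$ and $w-a$, then
$$
\ell(f):=\Res_{z=a}\,\big(A_zA^*_wf\big)\big|_{w=z}\,dz=0 .
$$
\end{lemma}

\begin{proof}
Let $F=A_zA_w^*f$. By the first identity in~\eqref{eq:KS},
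$$
A_zA_w^*\big((z-w)f\big)\big|_{w=z}=(Q_z-Q_w^*)F\,\big|_{w=z}
=\hbar\,\frac{d}{dz}\frac{F(z,z)}{x'(z)} .
$$
Hence $\ell$ vanishes on multiples of $z-w$. By the second identity,
$$
A_zA_w^*\big(x(z)-x(w)-\hbar\pd_z-\hbar\pd_w\big)f=\big(x(z)-x(w)\big)F,
$$
which is zero for $w=z$. Since $z-w$ divides $x(z)-x(w)$, we get $\ell\big((\pd_z+\pd_w)f\big)=0$.
Every power series lies in the image of $\pd_z+\pd_w$, so $\ell=0$.
\end{proof}

\section{Generalized Kontsevich model and its two-point function}\label{sec:GKM}

\subsection{The partition function}\label{sec:Z}
Let $\cO=\C[z,U^{-1}][[\hbar,\epsilon]]$.
Then $\cO=\cO_+\oplus\cO_-$, where $\cO_+$ consists of the polynomials and $\cO_-$ of the functions vanishing at $\infty$.
Put $\cW=A\cO_+$. Since $A\equiv1$ modulo $\hbar$, we also have $\cO=\cW\oplus\cO_-$.
So for each $k\geq0$ there is a unique $\varphi_k\in\cW$ whose expansion at $\infty$ has the form
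$$
\varphi_k(z)=z^k+\sum_{j\geq0}b_{kj}\,z^{-j-1},
$$
and $b_{kj}\equiv0$ modulo $\hbar$.
Write $[z]=(z^{-1},z^{-2}/2,z^{-3}/3,\dots)$ and $\Delta(z)=\prod_{i<j}(z_j-z_i)$.
The partition function is the tau-function of $\cW$, that is, the series in $\mathbf T$ such that
\begin{equation}\label{eq:Z}
Z_V\big([z_1]+\dots+[z_N]\big)=\frac{\det\big(\varphi_{k-1}(z_i)\big)_{i,k=1}^N}{\Delta(z)}
\qquad\text{for all }N\geq0 .
\end{equation}

Let us compare this with the usual definitions. Suppose $d=0$ and $\deg V=r+1$.
By the Harish-Chandra--Itzykson--Zuber formula, the integral~\eqref{eq:matrix} with $\Lambda=\operatorname{diag}(z_1,\dots,z_N)$ equals the right side of~\eqref{eq:Z} with $Az^{k-1}$ in place of $\varphi_{k-1}$~\cite{KMMMZ,Kon92}.
Give $z$, $s$ and $\hbar$ the degrees $1$, $1$ and $r+1$ in~\eqref{eq:A}. This shows that
\begin{equation}\label{eq:deg}
\text{the coefficient of $\hbar^j$ in $Az^k$ is $O\big(z^{k-(r+1)j}\big)$ at $\infty$.}
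\end{equation}
Hence the $Az^k$ and the $\varphi_k$ are related by a unitriangular matrix, and the two determinants agree.
For $d>0$, the deformed GKM is by definition the tau-function of the point of the Sato Grassmannian spanned by the integrals $Az^k$~\cite[\S4]{Ale21}. This is again~\eqref{eq:Z}.

\begin{remark}
In~\cite[\S5.1]{GJYZ} the deformed model is specified by its Kac--Schwarz operators, in the dual convention $\hbar\to-\hbar$. This gives the same point.
Indeed, let $\cW'$ be a submodule of $\C((z^{-1}))[[\hbar,\epsilon]]$ that is complementary to the series $O(z^{-1})$ and is preserved by $x$ and $Q$.
Then $A^{-1}\cW'$ is another complement. By~\eqref{eq:KS} it is preserved by $z$ and $\hbar\pd_z$, hence by $\pd_z$.
Its element of the form $1+O(z^{-1})$ has derivative $O(z^{-2})$, which must vanish.
So $A^{-1}\cW'$ contains $1$, and therefore equals $\cO_+$.
\end{remark}

\subsection{The two-point function}
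Define
$$
b(z,w)=\sum_{j,k\geq0}b_{kj}\,z^{-j-1}w^{-k-1},\qquad K(z,w)=\frac1{w-z}+b(z,w).
$$

\begin{proposition}\label{prop:K}
The series $b$ is the expansion of a rational function whose poles lie on $U(z)U(w)=0$.
Moreover, $A_z^{-1}K$ has no pole along $z=a$, and $(A_w^*)^{-1}K$ has no pole along $w=a$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:res}, the form $\varphi_k\varphi_j^*\,dz$ has no residue at any finite point.
So it has none at $\infty$, which means that $b_{kj}+b^*_{jk}=0$. Therefore
\begin{equation}\label{eq:b}
b(z,w)=\sum_{k\geq0}\big(\varphi_k(z)-z^k\big)w^{-k-1}
=-\sum_{j\geq0}\big(\varphi_j^*(w)-w^j\big)z^{-j-1}.
\end{equation}
Fix a monomial in $\hbar$ and $\epsilon$.
There is a $p$ such that its coefficient in any element of $A\cO_+$ or $A^*\cO_+$ has denominator dividing $U^p$.
By~\eqref{eq:b}, its coefficient in $U(z)^pU(w)^p\,b(z,w)$ contains no negative power of $z$ or of $w$, so it is a polynomial.

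The expansion of $A_z^{-1}K$ at $w=\infty$ is $\sum_k(A^{-1}\varphi_k)(z)\,w^{-k-1}$.
Its coefficients are polynomials in $z$, so there is no pole along $z=a$.
The last claim follows in the same way from the expansion $K=-\sum_j\varphi_j^*(w)z^{-j-1}$ at $z=\infty$.
\end{proof}

\subsection{Connected $n$-point differentials}
The next two statements are standard for tau-functions of the KP hierarchy (see~\cite{BE09,Zhou15}).
For $N\geq m\geq0$, let $\cD_{N,m}$ be the $N\times N$ determinant whose $i$-th row is
$$
\big(K(z_i,w_1),\dots,K(z_i,w_m),\ \varphi_0(z_i),\dots,\varphi_{N-m-1}(z_i)\big).
$$
At $\hbar=0$ it becomes the Cauchy--Vandermonde determinant
$$
\cD^0_{N,m}=\pm\frac{\Delta(z)\Delta(w)}{\prod_{i,j}(w_j-z_i)}.
$$

\begin{lemma}[Wick's formula]\label{lem:wick}
The ratio $\rho_{N,m}=\cD_{N,m}/\cD^0_{N,m}$ has poles only where one of its variables is a zero of $U$.
Its expansion at infinity is $Z_V\big(\sum_i[z_i]-\sum_j[w_j]\big)$.
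\end{lemma}

\begin{proof}
The product $\cD_{N,m}\prod_{i,j}(w_j-z_i)$ has poles only at zeros of $U$ and is alternating in the $z_i$ and in the $w_j$. So it is divisible by $\Delta(z)\Delta(w)$.
The $i$-th row of $\cD_{N,m}$ is $O(z_i^{N-m-1})$.
After subtracting $\sum_{k<N-m}\varphi_k(z_i)w_j^{-k-1}$, the $j$-th column is $O(w_j^{m-N-1})$.
These exponents are the degrees of $\cD^0_{N,m}$, so $\rho_{N,m}$ is regular at infinity.

Comparing leading terms at $z_N=\infty$, and residues at $z_N=w_m$, we find
$$
\rho_{N,m}\big|_{z_N=\infty}=\rho_{N-1,m}\quad(N>m),\qquad
\rho_{N,m}\big|_{z_N=w_m}=\rho_{N-1,m-1}\quad(m>0).
$$
The series $Z_V(\sum[z_i]-\sum[w_j])$ satisfy the same relations.
Let $e_{N,m}$ be the difference of the two sides of the lemma. It is a power series in the $z_i^{-1}$ and $w_j^{-1}$, symmetric in the $z_i$, and $e_{N,0}=0$ by~\eqref{eq:Z}.
By induction on $m$, the series $e_{N,m}$ is divisible by $\prod_{i}(z_i^{-1}-w_m^{-1})$, so it has no terms of degree less than $N$.
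But it is a specialization of $e_{N',m}$ for every $N'>N$. Hence it is zero.
\end{proof}

Let $B(z_1,z_2)=dz_1dz_2/(z_1-z_2)^2$. Put $K_{ij}=K(z_i,z_j)$ for $i\neq j$, and $K_{ii}=b(z_i,z_i)$.

\begin{proposition}\label{prop:cycles}
For $n\geq1$, the form $\omega_n^V$ vanishes at $\hbar=0$ and extends to a rational multi-differential with poles only at the points $a$. It satisfies
\begin{equation}\label{eq:cycles}
\omega_n^V+\delta_{n,2}B=-\sum_{n\text{-cycles }\sigma}\ \prod_{i=1}^nK_{i\sigma(i)}\,dz_i .
\end{equation}
\end{proposition}

\begin{proof}
Put $w_i=z_i-t_i$.
By Lemma~\ref{lem:wick} and~\eqref{eq:omegaV}, $\omega_n^V/\prod dz_i$ is the coefficient of $t_1\cdots t_n$ in $\log\rho_{n,n}$. This gives the first assertion.
Modulo $t_1^2,\dots,t_n^2$ we have
$$
\cD_{n,n}\prod_i(w_i-z_i)=\det\big(\delta_{ij}-t_iK_{ij}\big),\qquad
\cD^0_{n,n}\prod_i(w_i-z_i)=\prod_{i<j}\Big(1+\frac{t_it_j}{(z_i-z_j)^2}\Big).
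$$
In the first formula we replaced $w_j$ by $z_j$ off the diagonal. This is allowed because a term of the determinant that avoids the entry $(j,j)$ contains the factor $t_j$.
Now take logarithms, use $\log\det=\Tr\log$, and extract the coefficient of $t_1\cdots t_n$.
\end{proof}

\section{Topological recursion for generalized Kontsevich model}\label{sec:TR}

\subsection{The recursion}
Near a point $a$ write $x(z)-x(a)=c\,\eta^2$, where $c=x''(a)/2$ and $\eta=(z-a)+O((z-a)^2)$.
Let $z\mapsto\bar z$ be the involution $\eta\mapsto-\eta$.
For $d>0$, the constant $c$ and the coefficients of $\eta$ lie in $\C[[\epsilon]]$, and $c$ is invertible.
The recursion kernel of our curve is
$$
\kappa_a(z_0,z)=\frac12\Big(\frac{dz_0}{z_0-z}-\frac{dz_0}{z_0-\bar z}\Big)\frac{1}{(z-\bar z)\,dx(z)} .
$$
Let $I=\{1,\dots,n\}$. Starting from $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$, the recursion of~\cite{EO07} sets, for $2g-1+n>0$,
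\begin{equation}\label{eq:TR}
\begin{split}
\omega_{g,n+1}(z_0,z_I)=\sum_a\Res_{z=a}\kappa_a(z_0,z)\Big(&\omega_{g-1,n+2}(z,\bar z,z_I)\\
&+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ J\sqcup J'=I}}
\omega_{g_1,|J|+1}(z,z_J)\,\omega_{g_2,|J'|+1}(\bar z,z_{J'})\Big),
\end{split}
\end{equation}
where the prime excludes the terms containing $\omega_{0,1}$. For $g\geq2$ one also sets
$$
\omega_{g,0}=\frac1{2-2g}\sum_a\Res_{z=a}\omega_{g,1}(z)\int_a^zy\,dx .
$$

\subsection{Loop equations}
From now on, finitely many negative powers of $\hbar$ are allowed.
Let $\Xi_a$ be the space of Laurent series in $\eta$ that contain no negative even power of $\eta$. Then
\begin{equation}\label{eq:Xi}
\begin{split}
F\in\Xi_a&\iff F(z)+F(\bar z)\text{ is regular at }a\\
&\iff\Res_{z=a}x^kF\,dx=0\text{ for all }k\geq0 .
\end{split}
\end{equation}
Note that $\Xi_a$ is preserved by multiplication by power series in $\eta^2$, and that its even elements are regular.

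We treat the $z_i$, $i\in I$, as generic complex parameters and suppress the factors $dz_i$.
Add the unstable terms to the correlators by setting
$$
\omega_n^\circ=\omega_n^V+\delta_{n,2}B,\qquad
\Omega_n=\omega_n^\circ+\delta_{n,1}\,\hbar^{-1}y\,dx .
$$
We omit the subscript $n$ when the arguments are displayed. Define
$$
Y_I(z)=\frac{\Omega(z,z_I)}{dx(z)},\qquad
Y_I(z,w)=\frac{\Omega(z,w,z_I)}{dx(z)\,dx(w)},
$$
$$
P_I(z,w)=Y_I(z,w)+\sum_{J\sqcup J'=I}Y_J(z)Y_{J'}(w),\qquad
\widetilde P_I(z,w)=P_I(z,w)-\frac{\delta_{I,\emptyset}}{(x(z)-x(w))^2}.
$$

\begin{proposition}\label{prop:loop}
For every $I$ and every $a$, the functions $Y_I(z)$ and $\widetilde P_I(z,z)$ belong to $\Xi_a$.
\end{proposition}

\begin{proof}
\emph{Step 1: both functions come from one kernel.}
Let $K_\emptyset=K$. For $I\neq\emptyset$ let
$$
K_I(z,w)=\sum K(z,z_{i_1})K(z_{i_1},z_{i_2})\cdots K(z_{i_n},w),
$$
where the sum runs over all orderings of $I$. Put
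$$
\gamma(z,w)=\frac1{\sqrt{x'(z)x'(w)}}\exp\Big(\frac1\hbar\int_w^zy\,dx\Big),\qquad
\beta_I=\gamma K_I-\frac{\delta_{I,\emptyset}}{x(w)-x(z)} .
$$
We expand both in powers of $w-z$, with $\gamma(z,z)=1/x'(z)$. Neither contains negative powers.
Cutting the cycles in~\eqref{eq:cycles} at $z$, or at $z$ and $w$, gives
\begin{equation}\label{eq:cut}
Y_I(z)=-\beta_I(z,z),\qquad
Y_I(z,w)=-\sum_{J\sqcup J'=I}(\gamma K_J)(z,w)\,(\gamma K_{J'})(w,z).
\end{equation}
For the first formula with $I=\emptyset$, note that
$(x'(z)x'(w))^{-1/2}=\frac{w-z}{x(w)-x(z)}+O((w-z)^2)$
and that the exponential supplies the term $y/\hbar$ of $Y_\emptyset$.
The second formula can be rewritten as
$$
Y_I(z,w)-\frac{\delta_{I,\emptyset}}{(x(z)-x(w))^2}
=\frac{\beta_I(z,w)-\beta_I(w,z)}{x(w)-x(z)}-\sum_{J\sqcup J'=I}\beta_J(z,w)\beta_{J'}(w,z).
$$
Let $\nabla_z=x'(z)^{-1}\pd_z$ and $R_l(z)=(\nabla_w-\nabla_z)^l\beta_I\big|_{w=z}$. Letting $w\to z$, we obtain
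$$
R_0(z)=-Y_I(z),\qquad R_1(z)=\widetilde P_I(z,z).
$$
So it suffices to show that $R_l\in\Xi_a$ for $l=0,1$.

\emph{Step 2: the inverse transform of the kernel is regular.}
As operators,
\begin{equation}\label{eq:gauge}
\hbar\nabla_z\,\gamma=\gamma\,Q_z,\qquad \hbar\nabla_w\,\gamma=-\gamma\,Q_w^* .
\end{equation}
Since $\nabla_z+\nabla_w$ annihilates $1/(x(w)-x(z))$, it follows that
\begin{equation}\label{eq:string}
\hbar(\nabla_z+\nabla_w)\beta_I=\gamma\,(Q_z-Q_w^*)K_I .
\end{equation}
Consider the rational function
$$
f=(z-w)\,A_z^{-1}(A_w^*)^{-1}K_I=A_z^{-1}(A_w^*)^{-1}(Q_z-Q_w^*)K_I .
$$
The only polar divisors of $f$ that could pass through $(a,a)$ are $z=a$, $w=a$ and $z=w$.
The first two are excluded by the first expression and Proposition~\ref{prop:K}, because each term of $K_I$ depends on $z$, and on $w$, through a single factor $K$.
The third is excluded by the second expression, because $(Q_z-Q_w^*)K_I$ has no pole along $z=w$ by~\eqref{eq:string}.
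Thus $f$ is regular at $(a,a)$.

\emph{Step 3: residues.}
By~\eqref{eq:gauge}, \eqref{eq:string} and $\gamma(z,z)\,dx=dz$,
$$
(-1)^l\hbar^{l+1}\,dR_l=(Q_z+Q_w^*)^l(Q_z-Q_w^*)K_I\,\big|_{w=z}\,dz .
$$
Using~\eqref{eq:KS}, we get for every $k\geq0$
$$
(-1)^l\hbar^{l+1}\,x^{k+1}dR_l
=A_zA_w^*\Big(\big(x(z)-\hbar\pd_z\big)^{k+1}(z+w)^lf\Big)\Big|_{w=z}\,dz .
$$
By Lemma~\ref{lem:res} this form has no residue at $a$.
Integration by parts gives $\Res_{z=a}x^kR_l\,dx=0$, so $R_l\in\Xi_a$ by~\eqref{eq:Xi}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The function $y$ is regular at $a$, and $B(z,z_1)/dx(z)$ has only a simple pole there.
So Proposition~\ref{prop:loop} shows that $\omega_n^V/dx$ and $\omega_n^\circ/dx$ lie in $\Xi_a$, with respect to each of their variables.

\emph{Step 1: $P_I(z,\bar z)$ is regular at $a$.}
Let $\eta_1=\eta(z)$ and $\eta_2=\eta(w)$, and write
$$
Y_I(z,w)=\frac{\delta_{I,\emptyset}}{4c^2\,\eta_1\eta_2\,(\eta_1-\eta_2)^2}+E(z,w).
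$$
The form $B(z,w)-d\eta_1d\eta_2/(\eta_1-\eta_2)^2$ is regular at $(a,a)$.
Hence $E$ is a Laurent series in $\eta_1$ and $\eta_2$ with no negative even power of either variable.
The first term, added to its image under $w\mapsto\bar w$, gives exactly $\delta_{I,\emptyset}/(x(z)-x(w))^2$. Therefore
$$
\widetilde P_I(z,z)+P_I(z,\bar z)
=\big(E(z,w)+E(z,\bar w)\big)\big|_{w=z}
+\sum_{J\sqcup J'=I}Y_J(z)\big(Y_{J'}(z)+Y_{J'}(\bar z)\big).
$$
The right side is a sum of elements of $\Xi_a$ multiplied by power series in $\eta^2$.
By Proposition~\ref{prop:loop} we conclude that $P_I(z,\bar z)\in\Xi_a$. This function is even, so it is regular.

\emph{Step 2: the recursion.}
Put
$$
S_I(z)=\omega^\circ(z,\bar z,z_I)+\sum_{J\sqcup J'=I}\omega^\circ(z,z_J)\,\omega^\circ(\bar z,z_{J'}),
\qquad Y^\circ(z)=\frac{\omega^\circ(z,z_I)}{dx(z)} .
$$
Separating the terms of $P_I$ that contain $y\,dx$, we find
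$$
P_I(z,\bar z)=\frac{S_I(z)}{dx(z)^2}-\frac{z-\bar z}{\hbar}\,Y^\circ(z)
+\frac z\hbar\big(Y^\circ(z)+Y^\circ(\bar z)\big)+\delta_{I,\emptyset}\frac{z\bar z}{\hbar^2}.
$$
The left side and the last two terms are regular at $a$.
Multiplying by the regular form $\hbar\,dx/(z-\bar z)$, we see that $\omega^V(z,z_I)$ has the same principal part at $a$ as
$$
\theta_a(z)=\frac{\hbar\,S_I(z)}{(z-\bar z)\,dx(z)} .
$$
By Proposition~\ref{prop:cycles}, the form $\omega^V(z,z_I)$ is the sum of its principal parts at the points $a$.
The involution changes the sign of $\theta_a$ and preserves residues. Hence
\begin{equation}\label{eq:rec}
\omega^V(z_0,z_I)=\sum_a\Res_{z=a}\frac{dz_0}{z_0-z}\,\theta_a(z)
=\hbar\sum_a\Res_{z=a}\kappa_a(z_0,z)\,S_I(z).
\end{equation}
These equations determine the family $\{\omega^V_n\}_{n\geq1}$ order by order in $\hbar$.
By~\eqref{eq:TR}, the series $\sum_g\hbar^{2g-2+n}\omega_{g,n}$, summed over $2g-2+n>0$, satisfy the same equations. Thus
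$$
\omega_n^V=\sum_{g:\;2g-2+n>0}\hbar^{2g-2+n}\,\omega_{g,n}\qquad(n\geq1).
$$

\emph{Step 3: the case $n=0$.}
Let $d=0$, $\deg V=r+1$ and $g\geq2$. We have $\omega^V_{g,0}=0$ because $Z_V(\mathbf 0)=1$.
Give $T_k$ the weight $k$.
By~\eqref{eq:deg} and the determinantal formula, the coefficient of $\hbar^j$ in $Z_V$ contains only monomials of weight at least $(r+1)j$. The same then holds for $\log Z_V$.
Hence
$$
\omega_{g,1}=\omega^V_{g,1}=O\big(z^{-(r+1)(2g-1)-1}\big)\,dz\qquad\text{at }\infty .
$$
The form $\omega_{g,1}$ has no residues, by~\eqref{eq:Xi}.
So in the definition of $\omega_{g,0}$ we may replace $\int_a^zy\,dx$ by the polynomial $zx-V$, which has degree $r+1$.
The form $(zx-V)\,\omega_{g,1}$ is regular at $\infty$, so its finite residues sum to zero. Thus $\omega_{g,0}=0$. \qed

\begin{remark}
It matters that the $\epsilon_i$ are formal.
Suppose that one gives them fixed non-zero values, with $d\leq\deg U+1$, and expands the integrals $Az^k$ at $z=\infty$.
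A first-order computation then gives
$$
\omega^V_{1,1}=\frac1{24}\,d\Big(\frac{x''^2}{x'^3}-\frac{x'''}{x'^2}\Big).
$$
This form has a double pole at each simple pole of $x'$, whereas $\omega_{1,1}$ is regular there.
Poles of this kind are the subject of logarithmic topological recursion~\cite{ABDKS24}.
\end{remark}

\end{document}
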